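\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
{\theoremstyle{definition} \newtheorem{defin}[theorem]{Definition}}
{\theoremstyle{remark} \newtheorem{example}[theorem]{Example}}

\newcommand{\Nbb}{{\mathbb{N}}}
\newcommand{\Pbb}{{\mathbb{P}}}
\newcommand{\Qbb}{{\mathbb{Q}}}
\newcommand{\Sbb}{{\mathbb{S}}}
\newcommand{\Vbb}{{\mathbb{V}}}
\newcommand{\Zbb}{{\mathbb{Z}}}
\newcommand{\cE}{{\mathscr{E}}}
\newcommand{\cL}{{\mathscr{L}}}
\newcommand{\cO}{{\mathscr{O}}}
\newcommand{\cQ}{{\mathscr{Q}}}
\newcommand{\cS}{{\mathscr{S}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\csm}{c_{\text{\rm SM}}}
\newcommand{\ualpha}{{\underline\alpha}}
\newcommand{\ubeta}{{\underline\beta}}
\newcommand{\unu}{{\underline\nu}}
\newcommand{\ulambda}{{\underline\lambda}}
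\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\MC}{MC}

\title[A positive formula for Chern classes of Schubert cells]
{A positive formula for the Chern classes of Schubert cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a subtraction-free formula for every coefficient of the
Chern-Schwartz-MacPherson class of every Schubert cell in a
Grassmannian, as a normalized weighted count of chains in the Bruhat
order. This yields a combinatorial proof of the positivity conjectured
by Aluffi and Mihalcea and established geometrically by Huh. The same
chains compute the motivic Chern classes of the cells.
\end{abstract}

\maketitle


\section{Introduction}\label{intro}

Let $\ualpha=(\alpha_1\ge\dots\ge\alpha_d\ge0)$ be a partition, and let
$\Sbb(\ualpha)$ be the corresponding Schubert variety, of dimension
$|\ualpha|=\sum\alpha_i$, in a complex Grassmannian of $d$-planes. Its
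open cell $\Sbb(\ualpha)^\circ$ has a {\em Chern-Schwartz-MacPherson\/}
(`CSM') class (\cite{MacP}), which may be expanded as
$$\csm(\Sbb(\ualpha)^\circ)=\sum_{\ubeta\le\ualpha}
\gamma_{\ualpha,\ubeta}\,[\Sbb(\ubeta)]\quad.$$
Aluffi and Mihalcea (\cite{AM}) expressed the integers
$\gamma_{\ualpha,\ubeta}$ as sums of binomial determinants. These
determinants occur with both signs, yet they conjectured that the sum
is never negative, and for $d=2$ they showed that it counts lattice
paths. Huh (\cite{Huh}) proved the conjecture by realizing each
homogeneous piece of the class as the class of a subvariety. That
argument does not say what the coefficients count, and Huh singled out
the problem of finding a positive combinatorial formula for them. In
this paper we give such a formula, for all $\ualpha$ and~$\ubeta$.

The formula is a sum over chains of permutations. We write a
permutation of the positive integers (fixing all but finitely many of
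them) as a sequence $w=w_1w_2\cdots$, and we let $1\times w$ be the
sequence $1,w_1+1,w_2+1,\dots$. The permutation $wt_{ab}$ is obtained by
exchanging the entries in positions $a<b$. It {\em covers\/} $w$ in the
Bruhat order if $w_a<w_b$ and no entry in between has an intermediate
value. Setting $\alpha_i=0$ for $i>d$, we give such a cover the {\em weight}
\begin{equation}\label{weight}
\wt(w,wt_{ab})=\alpha_a-\alpha_b
+\#\{a<k<b: w_k>w_b\}-\#\{a<k<b: w_k<w_a\}\quad.
\end{equation}

\begin{defin}\label{defadm}
A pair $a<b$ is a {\em valley\/} of $w$ if $w_k<\min(w_a,w_b)$ for all
$a<k<b$. Its {\em surplus\/} is $\alpha_a-\alpha_b-(b-a-1)$. The
permutation $w$ is {\em $\ualpha$-admissible\/} if all its valleys have
nonnegative surplus.
\end{defin}

If $g$ of the entries between positions $a$ and $b$ exceed $w_b$, they
divide this stretch into $g+1$ valleys, and the weight \eqref{weight}
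is $g$ plus the sum of their surpluses. So {\em every cover of an
admissible permutation has nonnegative weight.\/} There are finitely
many admissible permutations, and they all belong to the set $W_d$ of
permutations with $w_{d+1}<w_{d+2}<\cdots$ (Lemma~\ref{finite}).

One more ingredient is needed. For $w\in W_d$ and $M\ge 0$, let $w+M$
be the element of $W_d$ which begins with $w_1+M,\dots,w_d+M$. Put
$\ubeta^\vee=(\beta_1-\beta_d\ge\dots\ge\beta_1-\beta_1)$, and for
$w,w'\in W_d$ let
$$N_\ubeta(w,w')=\text{the coefficient of $\fS_{w'+\beta_1}$ in
$s_{\ubeta^\vee}(y_1,\dots,y_d)\cdot\fS_w$}\quad,$$
where $s$ and $\fS$ denote Schur and Schubert polynomials. These are
among the Schubert structure constants for which a counting rule is
known (\cite{Kogan}, \cite{KY}): $N_\ubeta(w,w')$ is a number of paths
in an explicit tree, described in \S\ref{secN}.

\begin{theorem}\label{main}
Let $\ualpha$, $\ubeta$ be partitions with at most $d$ parts, and let
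$m=|\ubeta|$. Then
$$\gamma_{\ualpha,\ubeta}=\frac1{m!}\sum
\wt(w^0,w^1)\cdots\wt(w^{m-1},w^m)\; N_\ubeta(w^m,1\times w^0)\quad,$$
where the sum is over all sequences $w^0,\dots,w^m$ of
$\ualpha$-admissible permutations such that $w^{j+1}$ covers $w^j$ for
$0\le j<m$, and $1\times w^0$ is $\ualpha$-admissible.
\end{theorem}

Every term in the sum is a product of nonnegative integers. Note the
factor $1/m!$, which is of the same kind as the one in Macdonald's
reduced word formula: the theorem exhibits
$m!\,\gamma_{\ualpha,\ubeta}$, rather than $\gamma_{\ualpha,\ubeta}$
itself, as the cardinality of an explicit set. We do not know how to
remove this factor in general.

\begin{example}\label{ex22}
Let $d=2$, $\ualpha=(2\ge2)$, $\ubeta=(1\ge1)$. Here $\ubeta^\vee$ is
empty, so a chain contributes only if $w^2=(1\times w^0)+1$. Two such
chains have nonzero weights:
$$123\xrightarrow{\;2\;}132\xrightarrow{\;3\;}231\quad,\qquad
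213\xrightarrow{\;2\;}231\xrightarrow{\;1\;}2413\quad.$$
Thus $\gamma_{\ualpha,\ubeta}=\frac12(6+2)=4$. In \cite{AM} this number
is obtained as $5-1$.
\end{example}

The chains carry more information than the CSM class retains. Let
$\gamma_{\ualpha,\ubeta}(q)$ be the polynomial obtained by multiplying
each term in Theorem~\ref{main} by $q^{|\ualpha|-\ell(w^m)}$, where
$\ell$ is the number of inversions. Also let
$$b_{\ubeta,\unu}=\det\left[\binom j{\nu_i-\beta_j+j-i}\right]_{1\le i,j\le d}
\quad;$$
this counts nonintersecting lattice paths (\S\ref{motivic}). Denote by
$\MC_{-q}$ the {\em motivic Chern class\/} of Brasselet, Sch\"urmann and
Yokura (\cite{BSY}), with its parameter set equal to~$-q$.

\begin{theorem}\label{mainK}
In the $K$-theory of the Grassmannian,
$$\MC_{-q}(\Sbb(\ualpha)^\circ)=\sum_{\ubeta\le\ualpha}(-1)^{|\ubeta|}
\left(\sum_{\unu\le\ualpha} b_{\ubeta,\unu}\,(q-1)^{|\unu|}\,
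\gamma_{\ualpha,\unu}(q)\right)[\cO_{\Sbb(\ubeta)}]\quad.$$
\end{theorem}

The proof of Theorem~\ref{main} has two steps. In \S\ref{CSM} we
recognize one of the formulas of \cite{AM} as the {\em trace\/} of an
operator on a polynomial ring, whose variables are the reciprocals of
the Chern roots. Computing the trace in the basis of Schubert
polynomials gives the sum in Theorem~\ref{main}, except that it runs
over {\em all\/} chains. This alone does not prove positivity, since the
weights \eqref{weight} may be negative. In \S\ref{pos} we show that a
chain which passes through a non-admissible permutation can never
close up into a diagonal entry of the operator. So the negative weights
do not need to be canceled: they do not occur in the trace.

Positive formulas for the whole class were previously known for $d\le2$
(\cite{AM}) and, by work of Mihalcea, for $d=3$ (\cite{Mih}). Stryker
(\cite{Str}) proved positivity for $|\ualpha|-|\ubeta|\le4$, and Jones
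(\cite{Jones}) for a family of Schubert varieties, using small
resolutions. The Pieri rules of Fan, Guo and Xiong (\cite{FGX}) treat
the case in which $\ubeta$ is a hook. Huh's theorem was extended to all
flag manifolds by Aluffi, Mihalcea, Sch\"urmann and Su (\cite{AMSS}),
by means of characteristic cycles; our formula concerns Grassmannians
only. Recursions and Pieri rules for motivic Chern classes of Schubert
cells may be found in \cite{AMSS2} and \cite{FGSX}.

The weights \eqref{weight} come from another subject, the study of the
Sperner property of the weak order. They are the matrix entries of a
differential operator introduced by Gaetz and Gao (\cite{GG}), following
\cite{HPSW}, in the case in which $\ualpha$ is a staircase. Gaetz and
Tung (\cite{GT}; see also \cite{Den}) proved that for any $\ualpha$ this
operator is positive on a certain interval in the weak order. Our trace
involves permutations outside that interval, and this is why the
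argument of \S\ref{pos} is needed.


\section{Bott-Samelson varieties and Schubert polynomials}\label{BS}

\subsection{The resolution}\label{resol}
We recall the geometric input from \cite{AM}, \S\S2--3. There is a
birational morphism $\pi:\Vbb(\ualpha)\to\Sbb(\ualpha)$, where
$\Vbb(\ualpha)$ is a tower of $d$ projective bundles, carrying line
bundles $\cL_i$ and bundles $\cQ_i$ of rank $\alpha_i$. Starting from a
point and $\cQ_{d+1}=0$, for $i=d,\dots,1$ one forms the bundle of lines
in
$$\cE_i=\cQ_{i+1}\oplus\cO^{\oplus(\alpha_i-\alpha_{i+1}+1)}\quad,$$
with tautological sequence $0\to\cL_i\to\cE_i\to\cQ_i\to0$. In
particular $\cQ_i+\cL_i+\dots+\cL_d$ is trivial in $K$-theory. The
tautological subbundle $\cS$ of the Grassmannian pulls back to a bundle
filtered by $\cL_1,\dots,\cL_d$. The map $\pi$ is an isomorphism over
the cell, and the complement of the cell in $\Vbb(\ualpha)$ is a simple
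normal crossing divisor $D_1\cup\dots\cup D_d$ with
$\cO(-D_i)=\cL_i$. (If $\alpha_i=0$, then $D_i$ is empty.)

Let $\xi_i=-c_1(\cL_i)$, and let $h_k$ denote the complete symmetric
polynomial of degree~$k$. It is shown in \cite{AM}, \S3.3, that
\begin{equation}\label{AMform}
\csm(\Sbb(\ualpha)^\circ)=\pi_*\left(\prod_{i=1}^d
\sum_{k=0}^{\alpha_{i+1}}(1+\xi_i)^{\alpha_i-k}\,
h_k(\xi_{i+1},\dots,\xi_d)\cap[\Vbb(\ualpha)]\right)\quad.
\end{equation}
The classes $s_\ubeta(\cS^\vee)$ are dual to the classes
$[\Sbb(\ubeta)]$, and pull back to $s_\ubeta(\xi_1,\dots,\xi_d)$. So
$\gamma_{\ualpha,\ubeta}$ is the degree of the product of
$s_\ubeta(\xi)$ with the class in parentheses.

\subsection{Constant terms}
Let $y_1,y_2,\dots$ be variables; throughout the paper,
$$x_i=1/y_i\quad.$$
Put $\delta=(d-1,\dots,1,0)$ and $\Delta(x)=\prod_{i<j\le d}(x_i-x_j)$.
For a Laurent polynomial $G$ in $y_1,\dots,y_d$, let $\varepsilon(G)$ be
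the constant term of
$$G\cdot\prod_{1\le i<j\le d}(1-y_i/y_j)=G\cdot y^\delta\Delta(x)\quad.$$
Thus $\varepsilon(y^ag(x))$ is the coefficient of $x^{a+\delta}$ in
$g(x)\Delta(x)$.

\begin{lemma}\label{integ}
For every polynomial $g$ in $d$ variables,
$$\int g(\xi)\cap[\Vbb(\ualpha)]=\varepsilon(y^\ualpha g(x))\quad.$$
\end{lemma}

\begin{proof}
The bundle $\cE_1$ has rank $\alpha_1+1$ and Segre class
$\prod_{j>1}(1-\xi_j)$. So pushing $\xi_1^r$ down one level of the tower
gives the constant term with respect to $y_1$ of
$y_1^{\alpha_1-r}\prod_{j>1}(1-y_1\xi_j)$. The statement follows by
induction on $d$.
\end{proof}

For parameters $q,t$, define
\begin{equation}\label{defPhi}
\Phi_\ualpha(q,t)=\prod_{i=1}^d\sum_{k=0}^{\alpha_{i+1}}
y_i^k\,(q+ty_i)^{\alpha_i-k}\,h_k(x_{i+1},\dots,x_d)\quad.
\end{equation}
By \eqref{AMform} and Lemma~\ref{integ},
\begin{equation}\label{gammaCT}
\gamma_{\ualpha,\ubeta}=\varepsilon\big(s_\ubeta(x)\,\Phi_\ualpha(1,1)\big)
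\quad,
\end{equation}
where $s_\ubeta(x)=s_\ubeta(x_1,\dots,x_d)$. The proof of
Theorem~\ref{main} uses no further geometry.

\subsection{Schubert polynomials}\label{schub}
An {\em inversion\/} of $w$ is a pair of positions $i<j$ with
$w_i>w_j$. The {\em code\/} $c(w)$ has entries
$c_i(w)=\#\{j>i:w_j<w_i\}$. If $wt_{ab}$ covers $w$, then the codes of
these two permutations differ only in position $a$, where there is an
increase, and possibly in position $b$, where there is a decrease. The
inversions of $wt_{ab}$ which are not inversions of $w$ are
\begin{equation}\label{newinv}
(a,b)\,;\qquad (l,b)\text{ with $l<a$, $w_a<w_l<w_b$}\,;\qquad
(a,l)\text{ with $l>b$, $w_a<w_l<w_b$}\,.
\end{equation}

Let $s_i=t_{i,i+1}$ act on the variables $y$, and let
$\partial_i=(1-s_i)/(y_i-y_{i+1})$. We use the following standard
properties of the Schubert polynomials $\fS_w(y_1,y_2,\dots)$; see
\cite{Macd} for the first four.
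\begin{itemize}
\item[(S1)] $\partial_i\fS_w=\fS_{ws_i}$ if $w_i>w_{i+1}$, and
$\partial_i\fS_w=0$ otherwise. The polynomial $\fS_w$ is homogeneous of
degree $\ell(w)$, with nonnegative coefficients. It contains the
monomial $y^{c(w)}$, and equals it if $c(w)$ is nonincreasing.
\item[(S2)] The $\fS_w$ with $w\in W_d$ form a basis of
$\Zbb[y_1,\dots,y_d]$.
\item[(S3)] (Monk's formula.)
$(\sum_i\lambda_iy_i)\,\fS_w=\sum(\lambda_a-\lambda_b)\,\fS_{wt_{ab}}$,
the sum being over the covers $wt_{ab}$ of $w$.
\item[(S4)] $\fS_w(0,y_1,y_2,\dots)$ equals $\fS_v$ if $w=1\times v$,
and vanishes if $w_1>1$.
\item[(S5)] The degree of $\fS_w$ in $y_k$ is at most the number of $j$
for which $w$ has an inversion $(i,j)$ with $i\ge k$.
\end{itemize}
Property (S5) is a consequence of the formula of \cite{FGRS}, in which
each monomial of $\fS_w$ is the content of a labeling of the
inversions, such that $(i,j)$ has label at most $i$ and inversions with
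the same $j$ have distinct labels.

Let $w\in W_d$, and let $e_1>\dots>e_d$ be the numbers
$w_1-1,\dots,w_d-1$ in decreasing order. Sorting the first $d$ entries
of $w$ gives a permutation with code $(e_1,\dots,e_d,0,\dots)$.
By~(S1),
\begin{equation}\label{sorted}
\fS_w=\partial_{i_1}\cdots\partial_{i_r}(y_1^{e_1}\cdots y_d^{e_d})
\end{equation}
for indices $i_1,\dots,i_r<d$ which depend only on the relative order
of $w_1,\dots,w_d$. In particular,
$\fS_{w+M}=(y_1\cdots y_d)^M\,\fS_w$.

\subsection{The numbers $N_\ubeta$}\label{secN}
The following rule is a case of \cite{KY}, Theorem~1; it is based on
the transition formula of Lascoux and Sch\"utzenberger. Given a
permutation $u\notin W_d$, let $r$ be the last position with
$u_r>u_{r+1}$, let $s$ be the last position with $u_s<u_r$, and put
$u'=ut_{rs}$. The {\em children\/} of $u$ are those permutations
$u't_{ir}$, $i<r$, which cover $u'$. Elements of $W_d$ have no children.

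Now let $w\in W_d$, and choose $n\ge d$ so that $w$ fixes all integers
larger than $n$. For a partition $\ulambda$ with at most $d$ parts, let
$v\in W_d$ begin with $\lambda_d+1,\dots,\lambda_1+d$. The descendants
of the permutation
$$w_1,\dots,w_n,\ n+v_1,\ n+v_2,\ \dots$$
form a finite tree. For $z\in W_d$, the coefficient of $\fS_z$ in
$s_\ulambda(y_1,\dots,y_d)\,\fS_w$ is the number of paths in this tree
which lead from the root to a leaf labeled $z$.

Taking $\ulambda=\ubeta^\vee$ and $z=w'+\beta_1$ gives
$N_\ubeta(w,w')$. These numbers are relevant because
\begin{equation}\label{recip}
s_\ubeta(x)=(y_1\cdots y_d)^{-\beta_1}\,s_{\ubeta^\vee}(y_1,\dots,y_d)\quad.
\end{equation}
We will need two constraints on the pairs for which they do not vanish.

\begin{lemma}\label{Nlemma}
Suppose $N_\ubeta(w,w')\ne0$.
\begin{enumerate}
\item Every inversion $(i,j)$ of $w'$ with $j\le d$ is an inversion of $w$.
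\item If $k\le d$ and $w_k>w_l$ for all $k<l\le d$, then
$c_k(w')\le c_k(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The power $(y_1+\dots+y_d)^{|\ubeta^\vee|}$ is a sum of Schur
polynomials, including $s_{\ubeta^\vee}$. By the rule just stated,
$\fS_{w'+\beta_1}$ occurs in its product with $\fS_w$. By (S3),
$w'+\beta_1$ is obtained from $w$ by a sequence of covers $t_{ab}$ with
$a\le d<b$. By \eqref{newinv}, these create no inversions among the
first $d$ positions.

(2) By \eqref{recip}, $s_\ubeta(x)\fS_w-\fS_{w'}$ is a Laurent
polynomial with nonnegative coefficients. So $y^{c(w')}$ occurs in
$s_\ubeta(x)\fS_w$, and $c_k(w')$ is at most the degree of $\fS_w$ in
$y_k$. If $(i,j)$ is an inversion of $w$ with $i\ge k$, then $i\le d$,
and hence $w_j<w_i\le w_k$. By (S5), this degree is at most $c_k(w)$.
\end{proof}

\subsection{A differential operator}
Let
$$L=\sum_{i\ge1}y_i^2\frac{\partial}{\partial y_i}\quad,\qquad
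E=\sum_{i=1}^d\alpha_iy_i-L\quad.$$
On monomials, $E(y^a)=\sum_i(\alpha_i-a_i)\,y_i\,y^a$. Thus $E$
preserves the property of having degree at most $\alpha_i$ in $y_i$,
for each $i$. Further, if $0\le a_i\le\alpha_i$ for all $i$, then
\begin{equation}\label{expE}
\prod_{i=1}^d y_i^{a_i}(q+ty_i)^{\alpha_i-a_i}
=\sum_{m\ge0}t^m\,q^{|\ualpha|-|a|-m}\,\frac{E^m}{m!}(y^a)\quad.
\end{equation}

The next statement is equivalent, by Monk's formula, to the formula of
Gaetz and Gao in \cite{GG}. We include a proof in our conventions.

\begin{prop}\label{Eprop}
For every permutation $w$,
$$E\,\fS_w=\sum_{z\text{ covers }w}\wt(w,z)\,\fS_z\quad.$$
\end{prop}

\begin{proof}
For a cover $z=wt_{ab}$, call an entry between positions $a$ and $b$
{\em small\/} if it is less than $w_a$, and {\em large\/} otherwise. Let
$\rho(w,z)$ be the number of small entries minus the number of large
ones; this vanishes for all but finitely many $z$. By (S3), we have to
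prove that
$$L\,\fS_w=\sum_z\rho(w,z)\,\fS_z\quad.$$
Neither side has a constant term, so it suffices to compare their images
under each $\partial_i$. We use induction on $\ell(w)$ and the identity
$$\partial_iL=(L+y_i+y_{i+1})\,\partial_i\quad.$$

If $w_i<w_{i+1}$, then $\partial_i$ kills the left-hand side. By
\eqref{newinv}, the only cover $z$ with $z_i>z_{i+1}$ is $ws_i$, and
$\rho(w,ws_i)=0$. So $\partial_i$ kills the right-hand side as well.

If $w_i>w_{i+1}$, let $v=ws_i$. The map $u\mapsto us_i$ is a bijection
from the covers $u\ne w$ of $v$ to the covers $z$ of $w$ with
$z_i>z_{i+1}$. By induction and (S3), $\partial_iL\fS_w$ is a
combination of the $\fS_u$ for the covers $u=vt_{ab}$ of $v$, with
coefficients
$$\rho(v,u)+\#(\{a\}\cap\{i,i+1\})-\#(\{b\}\cap\{i,i+1\})\quad.$$
This is $0$ for $u=w$, and we must check that it equals $\rho(w,us_i)$
otherwise. Compare the entries lying between the two exchanged entries,
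in $v$ and in $w$. Since $v_i<v_{i+1}$, in passing from $v$ to $w$ we
lose a large entry if $a=i$, gain a small entry if $a=i+1$, gain a large
entry if $b=i$, and lose a small entry if $b=i+1$. In all other cases
these entries are unchanged. This gives the required equality.
\end{proof}


\section{Chern-Schwartz-MacPherson classes as traces}\label{CSM}

\subsection{A projection}
For $k\in\Nbb^d$, let
$$H_k(x)=\prod_{i=1}^d h_{k_i}(x_i,\dots,x_d)\quad.$$
For a Laurent polynomial $G$ in $y_1,\dots,y_d$, define the polynomial
$$P(G)=\sum_{k\in\Nbb^d}\varepsilon(G\cdot H_k(x))\,y^k\quad;$$
the sum is finite by homogeneity. The first part of the next lemma is
the known reproducing property of the nonsymmetric Cauchy kernel
(cf.~\cite{FL}).

\begin{lemma}\label{proj}
\begin{enumerate}
\item If $G$ is a polynomial, then $P(G)=G$.
\item For $w\in W_d$,
$$P(s_\ubeta(x)\,\fS_w)=\sum_{w'\in W_d}N_\ubeta(w,w')\,\fS_{w'}\quad.$$
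\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $a\in\Nbb^d$. The series $\sum_k\varepsilon(y^aH_k(x))\,u^k$, in
new variables $u_i$, is the constant term with respect to $y$ of
$$y^a\prod_{i<j}(1-y_i/y_j)\prod_{i\le j}(1-u_i/y_j)^{-1}\quad.$$
As a function of $y_1$, this is a polynomial times $(1-u_1/y_1)^{-1}$.
Its constant term is obtained by setting $y_1=u_1$ in the polynomial,
which produces $u_1^{a_1}$ and cancels the factors $(1-u_1/y_j)^{-1}$
for $j>1$. Repeating with $y_2,\dots,y_d$ gives $u^a$.

(2) Let $M=\beta_1$. By \eqref{recip}, $s_\ubeta(x)\fS_w$ is a
combination of the Laurent polynomials $(y_1\cdots y_d)^{-M}\fS_z$, for
$z\in W_d$. If $z_1,\dots,z_d$ all exceed $M$, then $z=w'+M$ for some
$w'\in W_d$, and the corresponding term is $N_\ubeta(w,w')\fS_{w'}$. By
(1), it remains to show that the other terms belong to
$$\mathcal K=\{G\ :\ \varepsilon(G\cdot h(x))=0
\text{ for all polynomials $h$}\}\quad.$$
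By \eqref{sorted}, each of them is obtained by applying operators
$\partial_i$, $i<d$, to a monomial in which $y_d$ has negative exponent.
Such a monomial is in $\mathcal K$, since neither $h(x)$ nor
$\prod(1-y_i/y_j)$ involves positive powers of $y_d$. So it suffices to
show that $\partial_i\mathcal K\subset\mathcal K$ for $i<d$.

We have $y^\delta\Delta(x)=y_i(y_i-y_{i+1})B$, where $B$ is a Laurent
polynomial fixed by $s_i$. Constant terms are $s_i$-invariant, so
$(G-s_iG)\,y_ih\,B$ and $G\,(y_ih-s_i(y_ih))\,B$ have the same constant
term. That is,
$$\varepsilon(\partial_iG\cdot h)=\varepsilon(G\cdot x_i\,\partial_i(y_ih))\quad.$$
Finally, $\partial_i(y_ih)=(x_{i+1}h-x_i\,s_ih)/(x_{i+1}-x_i)$ is a
polynomial in $x$, as needed.
\end{proof}

\subsection{The trace}
Fix $\ubeta$, and let $m=|\ubeta|$. Define operators $R$ and $\Theta$ on
$\Qbb[y_1,\dots,y_d]$ by
$$R(G)=G(0,y_1,\dots,y_{d-1})\quad,\qquad
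\Theta(G)=P\left(s_\ubeta(x)\cdot\frac{E^m}{m!}R(G)\right)\quad.$$
The operator $\Theta$ preserves degrees. Let $\tau_n$ be its trace on
the space of homogeneous polynomials of degree $n$.

\begin{prop}\label{trace}
Only finitely many $\tau_n$ are nonzero, and
$$\varepsilon\big(s_\ubeta(x)\,\Phi_\ualpha(q,t)\big)
=t^m\sum_{n\ge0}\tau_n\,q^{|\ualpha|-m-n}\quad.$$
In particular, $\gamma_{\ualpha,\ubeta}=\sum_n\tau_n$.
\end{prop}

\begin{proof}
In the basis of monomials, the diagonal entry of $\Theta$ at $y^k$ is
$$\theta_k=\varepsilon\left(s_\ubeta(x)\,H_k(x)\cdot\frac{E^m}{m!}R(y^k)\right)\quad.$$
This vanishes if $k_1>0$. If $k_1=0$, then
$R(y^k)=y_1^{k_2}\cdots y_{d-1}^{k_d}$.

Expand \eqref{defPhi}, calling $k_{i+1}$ the summation index in the
$i$-th factor, and apply \eqref{expE}. Since $\varepsilon$ vanishes in
nonzero degrees, only the power $E^m$ with $m=|\ubeta|$ contributes. We
obtain
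$$\varepsilon\big(s_\ubeta(x)\,\Phi_\ualpha(q,t)\big)
=t^m\sum_k\theta_k\,q^{|\ualpha|-m-|k|}\quad,$$
where the sum is over the $k$ with $k_1=0$ and $k_j\le\alpha_j$ for all $j$.

It remains to prove that $\theta_k=0$ if $k_1=0$ and $k_j>\alpha_j$ for
some $j$. Take the largest such $j$. For $i\ge j$, the degree of
$R(y^k)$ in $y_i$ is at most $\alpha_{i+1}\le\alpha_i$. So every
monomial $y^a$ in $E^mR(y^k)$ satisfies $a_i\le\alpha_i$ for $i\ge j$,
and hence
$$a_i+d-i<k_j+d-j\qquad\text{for all $i\ge j$}\quad.$$
On the other hand, $H_k(x)\Delta(x)$ is a multiple of
$$h_{k_j}(x_j,\dots,x_d)\prod_{j\le i<l\le d}(x_i-x_l)\quad.$$
This is an alternant, in every monomial of which one of $x_j,\dots,x_d$
has exponent $k_j+d-j$. So $x^{a+\delta}$ does not occur in
$s_\ubeta(x)H_k(x)\Delta(x)$, and $\theta_k=0$.

The last assertion follows from \eqref{gammaCT}.
\end{proof}

\subsection{Loops}
We now compute the same traces in the basis of Schubert polynomials.

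\begin{defin}
A {\em loop\/} for $(\ualpha,\ubeta)$ is a sequence $w^0,\dots,w^m,w^{m+1}$
in $W_d$ such that
\begin{itemize}
\item for $0\le j<m$, $w^{j+1}$ covers $w^j$ and $\wt(w^j,w^{j+1})\ne0$;
\item $N_\ubeta(w^m,w^{m+1})\ne0$;
\item $w^{m+1}=1\times w^0$.
\end{itemize}
\end{defin}

No assumption is made here on the signs of the weights.

\begin{corol}\label{loopsum}
For all $n\ge 0$,
$$\tau_n=\frac1{m!}\sum\wt(w^0,w^1)\cdots\wt(w^{m-1},w^m)\,
N_\ubeta(w^m,w^{m+1})\quad,$$
where the sum is over the loops with $\ell(w^0)=n$.
\end{corol}

\begin{proof}
Use the basis (S2). By (S4), $R$ kills $\fS_w$ unless $w=1\times w^0$
for some $w^0$, in which case $R(\fS_w)=\fS_{w^0}$. The coefficient of
$\fS_{1\times w^0}$ in $\Theta(\fS_{1\times w^0})$ is then given by
Proposition~\ref{Eprop} and Lemma~\ref{proj}(2).
\end{proof}

\begin{example}\label{ex222}
Let $\ualpha=(2\ge2\ge2)$. The operator $E$ has negative entries even on
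monomials dividing $y^\ualpha$:
$$E\,\fS_{213}=E(y_1)=y_1^2+2y_1y_2+2y_1y_3=2\,\fS_{2143}-\fS_{312}\quad.$$
The permutation $213$ is not admissible, since its valley $(1,3)$ has
surplus $-1$. We will see that for this reason it lies on no loop. The
permutations $w^0$ such that both $w^0$ and $1\times w^0$ are admissible
are listed below, with their contributions to $\gamma_{\ualpha,(2)}$:
$$\begin{array}{c|ccccccc}
w^0&123&132&231&1423&2413&3412&321\\ \hline
&1&2&2&1&1&1&1
\end{array}$$
The total is $9$, the coefficient of $u^2$ in $(1+3u)^2$, in agreement
with the formula for one-row diagrams in \cite{AM}.
\end{example}


\section{Positivity and related issues}\label{pos}

\subsection{}
We begin with the finiteness asserted in the introduction.

\begin{lemma}\label{finite}
If $w$ is $\ualpha$-admissible, then $c_a(w)\le\alpha_a$ for all $a$. In
particular $w\in W_d$, $\ell(w)\le|\ualpha|$, and there are finitely many
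admissible permutations.
\end{lemma}

\begin{proof}
Let $a=a_0<a_1<\cdots$ be the positions of the left-to-right maxima of
$w_a,w_{a+1},\dots$. Each pair $(a_i,a_{i+1})$ is a valley, and the
entries counted by $c_a(w)$ lie inside these valleys. So
$c_a(w)\le\sum_i(\alpha_{a_i}-\alpha_{a_{i+1}})=\alpha_a$.
\end{proof}

The following statement is the heart of the paper.

\begin{theorem}\label{admiss}
Every permutation on a loop for $(\ualpha,\ubeta)$ is $\ualpha$-admissible.
\end{theorem}

The idea is to attach to every interval of positions a quantity which
cannot decrease along the loop. A valley of negative surplus would
force this quantity to be much smaller on one interval than on its
translate by one step. This is incompatible with the last permutation
of the loop being the translate of the first.

\subsection{Records}
Fix a loop $w^0,\dots,w^{m+1}$. For $k\le r\le d$, say that $k$ is an
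{\em $r$-record\/} of $w$ if $w_k>w_l$ for all $k<l\le r$. Note that $r$
is always an $r$-record.

\begin{lemma}\label{records}
Let $w,w'$ be consecutive permutations on the loop, and let $k$ be an
$r$-record of $w'$ but not of $w$. Then $w'$ is a cover $wt_{kb}$ of
nonzero weight, where $b\le r$ is an $r$-record of $w$ and $(k,b)$ is a
valley of $w$. The weight equals the surplus of this valley.
\end{lemma}

\begin{proof}
The permutation $w'$ has an inversion $(k,l)$, with $l\le r$, which $w$
does not have. By Lemma~\ref{Nlemma}(1), this cannot happen at the last
step of the loop. So $w'$ is a cover $wt_{ab}$ of nonzero weight, and
$(k,l)$ appears in the list \eqref{newinv}. In all three cases $b\le r$.
In the second case $k<a$ and $w'_k<w'_a$, so $k$ would not be an
$r$-record of $w'$. Therefore $k=a$.

Since $w'_a=w_b$, the entry $w_b$ is the largest of $w_a,\dots,w_r$. So
$b$ is an $r$-record of $w$. The entries between positions $a$ and $b$
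are less than $w_b$, and hence less than $w_a$ because $w'$ covers $w$.
So $(a,b)$ is a valley, and \eqref{weight} is its surplus.
\end{proof}

\begin{lemma}\label{inner}
If $w$ is on the loop and $(a,b)$ is a valley of $w$ with $b\le d$, then
this valley has nonnegative surplus.
\end{lemma}

\begin{proof}
Put $p_k=\alpha_k+k$. Then $p_{k+1}\le p_k+1$, and the surplus of
$(a,b)$ is $p_a-p_b+1$. We argue by induction on $b-a$, simultaneously
for all permutations on the loop.

For an interval $I=[i,r]$ with $r\le d$, and a permutation $u$, let
$$\mu_I(u)=\min\{p_k\ :\ k\in I\text{ is an $r$-record of $u$}\}\quad.$$
We claim that if $r-i<b-a$, then
\begin{equation}\label{monot}
\mu_I(w^0)\le\mu_I(w^1)\le\dots\le\mu_I(w^{m+1})\quad.
\end{equation}
Indeed, let $k\in I$ be an $r$-record of $w^{j+1}$. If it is an
$r$-record of $w^j$, then $p_k\ge\mu_I(w^j)$. If not,
Lemma~\ref{records} gives an $r$-record $b'\in I$ of $w^j$ such that
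$(k,b')$ is a valley of $w^j$ with nonzero surplus. As $b'-k<b-a$, this
surplus is nonnegative by induction. So it is positive, that is,
$p_k\ge p_{b'}\ge\mu_I(w^j)$. This proves \eqref{monot}.

Apply the claim to $I=[a,b-1]$ and to $J=[a+1,b]$. Since $(a,b)$ is a
valley of $w$, the position $a$ is a $(b-1)$-record of $w$, and $b$ is
the only $b$-record of $w$ in $J$. Thus
$$\mu_I(w)\le p_a\quad,\qquad\mu_J(w)=p_b\quad.$$
Further, if $k\in I$ is a $(b-1)$-record of $w^0$, then $k+1\in J$ is a
$b$-record of $w^{m+1}=1\times w^0$. Hence
$\mu_J(w^{m+1})\le\mu_I(w^0)+1$. Altogether,
$$p_b=\mu_J(w)\le\mu_J(w^{m+1})\le\mu_I(w^0)+1\le\mu_I(w)+1\le p_a+1\quad,$$
as stated.
\end{proof}

\begin{lemma}\label{outer}
If $w$ is on the loop and $k$ is a $d$-record of $w$, then
$c_k(w)\le\alpha_k$.
\end{lemma}

\begin{proof}
We use descending induction on $k$; for fixed $k$, we proceed along the
loop.

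Suppose first that $k$ is a $d$-record of $w^0$. If $k=d$, then
$c_d(w^0)=c_{d+1}(w^{m+1})=0$, since $w^{m+1}\in W_d$. If $k<d$, then
$k+1$ is a $d$-record of $w^{m+1}$, and by induction
$$c_k(w^0)=c_{k+1}(w^{m+1})\le\alpha_{k+1}\le\alpha_k\quad.$$

Next, assume the statement for $k$ and $w=w^j$, and suppose that $k$ is
a $d$-record of $w'=w^{j+1}$.

If $k$ is not a $d$-record of $w$, then $w'=wt_{kb}$ as in
Lemma~\ref{records}, with $r=d$. The surplus of $(k,b)$ is nonzero, so
it is positive by Lemma~\ref{inner}; that is,
$b-k\le\alpha_k-\alpha_b$. Also, $c_b(w)\le\alpha_b$ by induction.
Therefore
$$c_k(w')=(b-k)+c_b(w)\le\alpha_k\quad.$$

If $k$ is a $d$-record of $w$, then $c_k(w)\le\alpha_k$, and we may
assume $c_k(w')>c_k(w)$. By Lemma~\ref{Nlemma}(2) this is not the last
step of the loop, so $w'$ is a cover $wt_{kb}$ of nonzero weight. Since
$w_k<w_b$, we have $b>d$. As $k$ is a $d$-record and $w\in W_d$, the
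entries between positions $k$ and $b$ are less than $w_b$, hence less
than $w_k$; and the entries after position $b$ are larger than $w_b$.
Thus
$$\wt(w,w')=\alpha_k-c_k(w)\quad,\qquad c_k(w')=c_k(w)+1\quad.$$
The weight is nonzero, so $c_k(w)<\alpha_k$ and $c_k(w')\le\alpha_k$.
\end{proof}

\subsection{Proof of Theorems~\ref{admiss} and~\ref{main}}
Let $w$ be on a loop, and let $(a,b)$ be a valley of $w$. If $b\le d$,
its surplus is nonnegative by Lemma~\ref{inner}. If $a\le d<b$, then $a$
is a $d$-record, and Lemma~\ref{outer} gives
$$b-a-1\le c_a(w)\le\alpha_a=\alpha_a-\alpha_b\quad.$$
If $a>d$, then $b=a+1$ because $w\in W_d$, and the surplus is $0$. This
proves Theorem~\ref{admiss}.

By Theorem~\ref{admiss} and Lemma~\ref{finite}, the loops correspond
exactly to the nonzero terms of the sum in Theorem~\ref{main}. That
theorem now follows from Proposition~\ref{trace} and
Corollary~\ref{loopsum}.\qed

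\smallskip
Since $\ell(w^m)=\ell(w^0)+m$, the same argument shows that
\begin{equation}\label{qform}
\varepsilon\big(s_\ubeta(x)\,\Phi_\ualpha(q,t)\big)
=t^{|\ubeta|}\,\gamma_{\ualpha,\ubeta}(q)\quad.
\end{equation}
In particular, $\gamma_{\ualpha,\ubeta}(q)$ has nonnegative {\em integer\/}
coefficients. It vanishes unless $\ubeta\le\ualpha$, since its value at
$q=1$ does.

\subsection{Consequences}
Adding over the cells contained in a Schubert variety,
Theorem~\ref{main} gives a subtraction-free formula for
$\csm(\Sbb(\ualpha))$. It also gives inequalities, of which the
following are the simplest.

\begin{corol}
Let $\ubeta\le\ualpha$.
\begin{enumerate}
\item We have
$$\gamma_{\ualpha,\ubeta}\ \ge\
\det\left[\binom{\alpha_i}{\beta_j+i-j}\right]_{1\le i,j\le d}\ >\ 0\quad.$$
\item If $\ualpha^+$ is obtained by inserting a column or a row of any
length into the diagram of $\ualpha$, then
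$\gamma_{\ualpha^+,\ubeta}\ge\gamma_{\ualpha,\ubeta}$.
\end{enumerate}
\end{corol}

\begin{proof}
(1) The determinant is
$\tau_0=\varepsilon(s_\ubeta(x)\prod_i(1+y_i)^{\alpha_i})$, and we have
shown that all $\tau_n$ are nonnegative. By the
Lindstr\"om-Gessel-Viennot theorem, it counts families of disjoint paths
with steps $(1,0)$ and $(1,1)$, of which the $i$-th joins
$(-\alpha_i,-i)$ to $(0,\beta_i-i)$. One such family is obtained by
taking the diagonal steps of each path first.

(2) Choose $d$ large enough for both diagrams. Inserting a column does
not decrease any difference $\alpha_a-\alpha_b$ with $a<b$. So admissible
permutations remain admissible, and weights do not decrease. The case of
a row follows, since the coefficients are unchanged when both diagrams
are transposed (\cite{AM}, \S1).
\end{proof}

\subsection{Motivic Chern classes}\label{motivic}
The motivic Chern transformation of \cite{BSY} is additive, commutes with
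proper push-forwards, and satisfies
$$\MC_{-q}(X)=\lambda_{-q}(\Omega^1_X)=\sum_p(-q)^p\,[\Omega^p_X]$$
for nonsingular $X$. Two computations on $\Vbb(\ualpha)$ reduce
Theorem~\ref{mainK} to \eqref{qform}. Let
$$\eta_i=1-[\cL_i]\in K(\Vbb(\ualpha))\quad,\qquad
\Lambda=[\cL_1]\,[\cL_2]^2\cdots[\cL_d]^d\quad.$$
If $M$ runs over the $K$-theoretic Chern roots of $\cQ_{i+1}$ (or of
$\cE_i$), then by \S\ref{resol}
\begin{equation}\label{roots}
\prod_MM=\prod_{j>i}[\cL_j]^{-1}\quad,\qquad
\prod_M\big(1-u(1-M)\big)=\prod_{j>i}(1-u\eta_j)^{-1}\quad,
\end{equation}
where $u$ is a variable.

\begin{lemma}\label{integK}
For every polynomial $g$ in $d$ variables,
$$\chi\big(\Vbb(\ualpha),\Lambda\cdot g(\eta)\big)=\varepsilon(y^\ualpha g(x))\quad.$$
\end{lemma}

\begin{proof}
Let $p:\Pbb(\cE_1)\to\Vbb(\alpha_2\ge\dots\ge\alpha_d)$ be the top level
of the tower, and let $M_0,\dots,M_{\alpha_1}$ be the Chern roots of
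$\cE_1$. By the push-forward formula for a projective bundle,
$$p_*\big([\cL_1]\,\eta_1^r\big)
=\sum_k\frac{M_k(1-M_k)^r}{\prod_{l\ne k}(1-M_k/M_l)}
=\Big(\prod_kM_k\Big)\,h_{r-\alpha_1}(1-M_0,\dots,1-M_{\alpha_1})\quad.$$
By \eqref{roots}, this is $\prod_{j>1}[\cL_j]^{-1}$ times the constant
term with respect to $y_1$ of $y_1^{\alpha_1-r}\prod_{j>1}(1-y_1\eta_j)$.
The first factor converts $\prod_{j>1}[\cL_j]^j$ into the class $\Lambda$
of the base, and the statement follows by induction on $d$.
\end{proof}

The classes $\eta_i$ are nilpotent, so Lemma~\ref{integK} also applies to
power series $g$.

\begin{lemma}\label{MCres}
With $z_i=(1-q)+q\eta_i$,
$$\MC_{-q}(\Sbb(\ualpha)^\circ)=\pi_*\left(\Lambda\cdot\prod_{i=1}^d
\sum_{k=0}^{\alpha_{i+1}}z_i^{\alpha_i-k}\,h_k(\eta_{i+1},\dots,\eta_d)\right)\quad.$$
\end{lemma}

\begin{proof}
Note that $z_i=1-q[\cL_i]=\lambda_{-q}(\cL_i)$; we may compute with power
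series in $q$, so that $z_i$ is invertible. By inclusion-exclusion over
the intersections of the divisors $D_i$, the class of the cell in
$\Vbb(\ualpha)$ is
$$\lambda_{-q}(\Omega^1_{\Vbb(\ualpha)})\prod_i\left(1-\frac{\eta_i}{z_i}\right)
=\prod_i\lambda_{-q}(\cL_i\otimes\cQ_i^\vee)\,\frac{(1-q)[\cL_i]}{z_i}\quad.$$
By the tautological sequence, the $i$-th factor equals
$$[\cL_i]\,z_i^{\alpha_i-\alpha_{i+1}}\,\lambda_{-q}(\cL_i\otimes\cQ_{i+1}^\vee)\quad.$$
Letting $M$ run over the Chern roots of $\cQ_{i+1}$, and using
\eqref{roots},
$$\lambda_{-q}(\cL_i\otimes\cQ_{i+1}^\vee)=\prod_M\frac{z_i-(1-M)}M
=\prod_{j>i}[\cL_j]\cdot\sum_{k=0}^{\alpha_{i+1}}
z_i^{\alpha_{i+1}-k}\,h_k(\eta_{i+1},\dots,\eta_d)\quad.$$
Multiplying over $i$ and pushing forward gives the statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainK}]
A symmetric polynomial $f(x_1,\dots,x_d)$ defines a class in the
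$K$-theory of the Grassmannian, obtained by substituting for the $x_i$
the classes $1-M$, where $M$ runs over the Chern roots of $\cS$. We
denote this class by $f$ as well; it pulls back to $f(\eta)$. By
Lemmas~\ref{integK} and~\ref{MCres}, and by \eqref{qform},
\begin{equation}\label{pairK}
\chi\big(s_\unu\cdot\MC_{-q}(\Sbb(\ualpha)^\circ)\big)
=\varepsilon\big(s_\unu(x)\,\Phi_\ualpha(q,1-q)\big)
=(1-q)^{|\unu|}\,\gamma_{\ualpha,\unu}(q)\quad.
\end{equation}

The basis dual to the structure sheaves is known to be given by the
polynomials
$$f_\ubeta=\frac{\det\big[x_i^{\beta_j+d-j}(1-x_i)^j\big]_{1\le i,j\le d}}{\Delta(x)}
=\sum_\unu(-1)^{|\unu|-|\ubeta|}\,b_{\ubeta,\unu}\,s_\unu(x)$$
(cf.~\cite{Buch}, \cite{Len}); we check this directly. Schubert
varieties have rational singularities (\cite{Brion}), so
$\pi_*[\cO_{\Vbb(\ulambda)}]=[\cO_{\Sbb(\ulambda)}]$. Applying
Lemma~\ref{integK} to $g=f_\ubeta\prod_i(1-x_i)^{-i}$ shows that
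$\chi(f_\ubeta\cdot[\cO_{\Sbb(\ulambda)}])$ is the determinant of the
matrix whose $(i,j)$-entry is the coefficient of
$u^{\lambda_i-\beta_j+j-i}$ in $(1-u)^{j-i}$. If $\lambda_1>\beta_1$,
its first row vanishes. If $\lambda_1<\beta_1$, its first column
vanishes. If $\lambda_1=\beta_1$, its first column is $(1,0,\dots,0)$,
and the complementary minor has the same form. By induction, the
determinant is $1$ if $\ulambda=\ubeta$ and $0$ otherwise.

The class $\MC_{-q}(\Sbb(\ualpha)^\circ)$ is supported on
$\Sbb(\ualpha)$, so it is a combination of the $[\cO_{\Sbb(\ubeta)}]$
with $\ubeta\le\ualpha$. By what we have just seen, the coefficients are
the numbers $\chi(f_\ubeta\cdot\MC_{-q}(\Sbb(\ualpha)^\circ))$, and
\eqref{pairK} gives the stated formula.
\end{proof}

Finally, $b_{\ubeta,\unu}$ is the number of families of disjoint paths
with steps $(1,0)$ and $(1,1)$, of which the $j$-th joins
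$(-j,\beta_j-j)$ to $(0,\nu_j-j)$. The Lindstr\"om-Gessel-Viennot
theorem applies because the $j$-th path cannot pass above the starting
point of the $(j-1)$-st. So, up to the sign $(-1)^{|\ubeta|}$,
Theorem~\ref{mainK} expresses each coefficient of the motivic Chern
class as a polynomial in $q$ and $q-1$ with nonnegative integer
coefficients.


\end{document}
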